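\documentclass[11pt]{amsart}
\usepackage{amssymb,amsthm,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{remark}[thm]{Remark}

\newcommand{\T}{\mathcal T}
\newcommand{\Tbar}{\overline{\mathcal T}}
\newcommand{\cP}{\mathcal P}
\newcommand{\cS}{\mathcal S}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cL}{\mathcal L}
\newcommand{\cY}{\mathcal Y}
\newcommand{\g}{\mathfrak g}
\newcommand{\fc}{\mathfrak c}
\newcommand{\fa}{\mathfrak a}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\sdim}{sdim}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}

\begin{document}

\title[Tannaka groups attached to $GL(n|n)$]{On the Tannaka groups of the irreducible representations of $GL(n|n)$: exterior powers and the exceptional cases}
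\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Heidersdorf and Weissauer attached a pro-reductive group $H_n$ to the tensor category generated by the irreducible representations of $GL(n|n)$, taken modulo negligible morphisms. They described its connected derived group $G_n$ up to certain exceptional selfdual cases, which they conjectured not to occur. We determine $G_n$ for all $n$ and show that the exceptional cases do not occur. The published description also needs a correction for every $n\geq4$: up to negligible summands, the irreducible representations with rectangular highest weight are exterior powers of those with one-row highest weight. Moreover we prove that the Duflo--Serganova functor preserves negligible morphisms. The quotient $H_n/G_n$ is described in terms of explicit determinant characters, whose triviality we do not prove in general.
\end{abstract}

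\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Semisimple quotients}
Let $k$ be algebraically closed of characteristic zero, and let $\T_n$ be the category of finite dimensional representations of $GL(n|n)$. The irreducible representations of nonzero superdimension are indexed, up to parity, by the maximal atypical weights $\lambda=[\lambda_1,\dots,\lambda_n]$ with integers $\lambda_1\geq\dots\geq\lambda_n$. We write $X_\lambda$ for the one of positive superdimension, and $B=X_{[1,\dots,1]}$ for the even Berezin determinant.

Let $\T_n^+$ be the Karoubian tensor subcategory generated by the irreducible representations of superdimension $\geq0$. Heidersdorf and Weissauer \cite{HW} showed that its quotient $\Tbar_n$ by the negligible morphisms is the representation category of a pro-reductive group $H_n$. This group governs tensor products of irreducible representations up to summands of superdimension zero. Let $V_\lambda$ be the representation of $H_n$ defined by $X_\lambda$ and let $H_\lambda\subseteq GL(V_\lambda)$ be the image of $H_n$. The derived groups of $H_n^0$ and $H_\lambda^0$ are denoted $G_n$ and $G_\lambda$. Two weights are \emph{equivalent} if their representations differ by a power of $B$ and possibly a dual. A weight is of type (SD) if $X_\lambda^\vee\otimes B^r\cong X_\lambda$ for some $r$, and of type (NSD) otherwise.

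The main theorem of \cite[Theorem 1.8]{HW} states that $G_n$ is the product of the groups $G_\lambda$ over all equivalence classes. It gives $G_\lambda=SL(V_\lambda)$ in type (NSD). In type (SD) it gives $SO(V_\lambda)$ or $Sp(V_\lambda)$, unless $\lambda$ is \emph{exceptional}, which means that $V_\lambda=W\oplus W^\vee$ and $G_\lambda=SL(W)$. It is conjectured there that no weight is exceptional, the first open case being $[3,2,1,0]$. The sequel \cite{HW2}, which reduces the case of $GL(m|n)$ to $H_n$, leaves this open.

\subsection{The Tannaka category $\Tbar_n$}
We prove that no weight is exceptional. However, the theorem just quoted overlooks a family of relations. Put $S^m=[m,0,\dots,0]$, and let exponents inside a weight denote repetition.

\begin{thm}\label{thm:ext}
For $a\geq0$ and $1\leq b\leq n$ there is an isomorphism in $\T_n$
$$\Lambda^b(X_{S^{a+b-1}})\ \cong\ X_{[a^b,\,0^{n-b}]}\ \oplus\ \text{negligible}.$$
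\end{thm}

For $n\geq4$ the weights $[3,0,\dots,0]$ and $[2,2,0,\dots,0]$ are inequivalent, but their groups $SL(4)$ and $SO(6)$ come from the same factor of $G_n$. So \cite[Theorem 1.8 and Conjecture 1.4]{HW} are false as stated for all $n\geq4$. The isogeny $SL(4)\to SO(6)$ is missed in the proof of \cite[Corollary 6.7]{HW}, and the induction carries the error upwards. For instance, for $n=5$ the group of $[3,3,0,0,0]$ is $SL(5)$ and not $SL(10)$.

Let $t(\lambda)$ be the number of distinct entries of $\lambda$. If $t(\lambda)=1$, then $X_\lambda$ is a power of $B$. If $t(\lambda)=2$, it is a Berezin twist of a rectangle as in Theorem \ref{thm:ext}. Call $\lambda$ \emph{primitive} if $t(\lambda)\geq3$, or if $n\geq2$ and $\lambda=S^m$ with $m\geq1$. Let $\cY_n$ be a set of representatives for the primitive weights modulo equivalence. In type (SD) the cup diagram of $\lambda$ has an axis of symmetry, and $e(\lambda)$ denotes the number of cups lying entirely to the left of it.

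\begin{thm}[Structure theorem]\label{thm:main} Let $n\geq1$.
\begin{enumerate}
\item Every $V_\lambda$ is an irreducible representation of $G_\lambda$. In particular there are no exceptional weights.
\item Let $\lambda$ be primitive. In type (NSD) we have $G_\lambda=SL(V_\lambda)$. In type (SD) we have $G_\lambda=SO(V_\lambda)$ if $e(\lambda)$ is even, and $G_\lambda=Sp(V_\lambda)$ if $e(\lambda)$ is odd.
\item If $\lambda=[a^b,0^{n-b}]$ with $a\geq1$ and $1\leq b<n$, then $G_\lambda$ is the image of $G_{S^{a+b-1}}=SL(d)$, $d=\min(n,a+b)$, acting on $\Lambda^b(k^d)$.
\item The natural map $G_n\to\prod_{\lambda\in\cY_n}G_\lambda$ is an isomorphism.
\end{enumerate}
\end{thm}

The proof also answers a question raised in \cite[Section 5.3]{HW} about the Duflo--Serganova functor $DS:\T_n^+\to\T_{n-1}^+$.

\begin{thm}\label{thm:negl}
A morphism $f$ of $\T_n^+$ is negligible if and only if $DS^n(f)=0$. In particular $DS$ maps negligible morphisms to negligible morphisms, and $DS^n$ is a fibre functor of $\Tbar_n$.
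\end{thm}

\subsection{The full Tannaka group}
In Section \ref{sec:full} we define an explicit connected subgroup $\Gamma_n\cong G_n\rtimes\Gm$ of $H_n$ and characters $I_\lambda=\det(V_\lambda)\otimes B^{-\ell(\lambda)}$ of $H_n$.

\begin{thm}\label{thm:full}
The group $H_n/G_n$ is abelian, and $\Gamma_n$ is the common kernel of the characters $I_\lambda$, $\lambda\in\cY_n$. The Picard group of $\Tbar_n$ is the direct product of $B^{\Z}$ and the group generated by these $I_\lambda$. We have $I_\lambda=\one$ for $\lambda=S^m$ and in the symplectic case, and $I_\lambda^2=\one$ in the orthogonal case.
\end{thm}

One would like to conclude that $H_n=\Gamma_n$, and we fall short of this. The equality is equivalent to \cite[Theorem 14.3]{HW}, which says that every $\det(X_\lambda)$ is a power of $B$ up to negligible summands. We could not justify one step in the published proof of that statement (Remark \ref{rem:det}), so we do not use it. Theorems \ref{thm:ext}--\ref{thm:full} are unconditional, and they suffice to decompose the tensor product of any two irreducible representations up to superdimension zero (Corollary \ref{cor:fusion}).

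\subsection{Structure of the article}
The plan of determining $G_n$ inductively from the branching rule of \cite{HWDS} is due to Heidersdorf and Weissauer. We use that rule, but none of the structure results of \cite{HW}.

There are two new ingredients. The first is a connected family of tensor automorphisms of $DS^2$, obtained by applying the functors of two commuting copies of $\mathfrak{gl}(1|1)$ in either order (Sections \ref{sec:coh} and \ref{sec:tann}). It is built from the formality argument of Deligne, Griffiths, Morgan and Sullivan \cite{DGMS}, and it forces $V_\lambda$ to be irreducible under $H_n^0$. The second is a Frobenius reciprocity argument on super Grassmannians (Section \ref{sec:ext}), which lifts the classical isomorphism $\Lambda^bH^\bullet(\mathbb P^{n-1})\cong H^\bullet(Gr(b,n))$ to Theorem \ref{thm:ext}.

In Section \ref{sec:ind} a criterion of Kostant identifies the remaining groups. Sections \ref{sec:full} and \ref{sec:low} contain the consequences. The combinatorial and cohomological computations are collected in three appendices.

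\section{The superlinear groups and cup diagrams}

\subsection{The category $\cP_n$}
Morphisms preserve parity, and $\Pi$ is the parity shift. The module $X_\lambda$ has an even highest weight vector of weight $(\lambda_1,\dots,\lambda_n\,|-\lambda_n,\dots,-\lambda_1)$. The modules $X_\lambda$ and $\Pi X_\lambda$ are the simple objects of a direct summand of $\T_n$. By Brundan \cite[Corollaries 4.44 and 4.52]{Br},
\begin{equation}\label{eq:parity}
\Ext^j(X_\lambda,\Pi^iX_\mu)=0\quad\text{unless } i\equiv j \bmod 2 .
\end{equation}
The twisted dual $M^*$ is $M^\vee$ twisted by minus the supertranspose. It commutes with tensor products and Schur functors, and $X_\lambda^*\cong X_\lambda$.

Let $\cP_n\subseteq\T_n^+$ be the Karoubian tensor subcategory generated by the $X_\lambda$. An object is \emph{negligible} if all its indecomposable summands have superdimension zero.

\subsection{Cup diagrams}
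Put an opening bracket at each of the integers $\lambda_i-i+1$ and a closing bracket at every other integer. Matching the brackets gives $n$ cups, and we identify $\lambda$ with this set of cups. The number of innermost cups is $t(\lambda)$. Tensoring with $B^r$ translates the diagram by $r$, and passing to $X_\lambda^\vee$ reflects it by $z\mapsto1-z$ \cite[Section 21]{HWDS}. Thus equivalence means congruence of diagrams, and type (SD) means that the diagram is symmetric.

Let $C_1,\dots,C_s$ be the outer cups from left to right. The $i$-th \emph{sector} consists of $C_i$ and the cups inside it. Let $r_i$ be the number of its cups and $a_i$ its left end, and put
$$\delta_i=a_i+n-1-2(r_1+\dots+r_{i-1}).$$
These are the positions of the trees in the spaced forest of \cite{HWDS}. They satisfy $\lambda_n=\delta_1\leq\dots\leq\delta_s$. The $i$-th \emph{derivative} $\lambda^i$ is the weight of $GL(n-1|n-1)$ obtained by deleting $C_i$. For example $\lambda^1=[\lambda_1,\dots,\lambda_{n-1}]$.

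\section{Cohomological tensor functors}\label{sec:coh}

\subsection{The Duflo--Serganova functor}
Let $v_1,\dots,v_n$ be the even and $w_1,\dots,w_n$ the odd basis vectors of $V=k^{n|n}$. Let $x_i$ and $y_i$ be the elementary matrices with $x_iw_i=v_i$ and $y_iv_i=w_i$, and put $h_i=[x_i,y_i]$. The cocharacter that multiplies $w_i$ by $z^{-1}$ defines a grading $\deg_i$ on every representation. In this grading $x_i$ has degree $1$ and $y_i$ has degree $-1$. We put $\deg=\sum_i\deg_i$.

Write $H(M,u)=\ker u/\operatorname{im}u$ if $u^2=0$ on $M$. Then $DS(M)=H(M,x_1)$ defines a symmetric monoidal functor to $\T_{n-1}$, graded by $\deg_1$.

\begin{thm}[{\cite[Theorem 16.1 and Proposition 22.1]{HWDS}}]\label{thm:DS}
We have $DS(X_\lambda)\cong\bigoplus_{i=1}^sX_{\lambda^i}$, and $X_{\lambda^i}$ sits in degree $\delta_i$. If $L$ is irreducible and not maximal atypical, then $DS(L)$ is a direct sum of irreducible modules that are not maximal atypical, and $DS^n(L)=0$.
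\end{thm}

\subsection{Pure modules}
On the kernel $M^{h_i}$ of $h_i$ the operators $x_i,y_i$ generate an action of an exterior algebra. Call $M$ \emph{pure} if $M^{h_i}$ is the direct sum of a trivial and a free module over it. This does not depend on $i$. It says that the restriction of $M$ to $GL(1|1)$ is a sum of one dimensional and projective modules, so it passes to tensor products and direct summands. The decomposition can be chosen compatible with the diagonal torus. For pure $M$ put
$$D_iM=(\ker x_i\cap\ker y_i)/x_iy_iM^{h_i}.$$
The natural map $D_iM\to H(M^{h_i},u)$ is bijective for every nonzero $u\in kx_i+ky_i$. Since $x_i$ and $y_i$ are acyclic where $h_i\neq0$, we obtain isomorphisms of tensor functors $D_1M\cong DS(M)\cong H(M,y_1)$.

For all $M$ we have $H(M^*,x_1)\cong H(M,y_1)^*$, naturally and preserving degrees. Hence $D_1$ commutes with $*$ on pure modules.

The next statement is close to condition $\mathtt T$ of \cite{HWDS} and to the branching results of \cite{ESS}. We include a proof.

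\begin{prop}
Every object $M$ of $\cP_n$ is pure, and $D_iM$ lies in $\cP_{n-1}$.
\end{prop}

\begin{proof}
It suffices to treat $M=X_\lambda$ and $i=1$. Grade $N=M^{h_1}$ by $\deg_1$ and form the double complex $K^{p,q}=N_{p-q}$ with differentials $x_1,y_1$. By Theorem \ref{thm:DS} and $M^*\cong M$, both $H(N,x_1)$ and $H(N,y_1)$ are the sum of the pairwise nonisomorphic modules $X_{\lambda^j}$, placed in the degrees $\delta_j$.

The differentials of the two spectral sequences are $GL(n-1|n-1)$-linear and change $p-q$. So both sequences degenerate at $E_1$. In the total cohomology $H^m$, the constituents of the filtration step $F^p$ are those with $\delta_j\geq2p-m$, and the constituents of $\overline F{}^{m-p+1}$ are the remaining ones. Hence $H^m=F^p\oplus\overline F{}^{m-p+1}$.

By \cite[Proposition 5.17]{DGMS} these two properties imply the $\partial\overline\partial$-lemma, that is,
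$$\ker x_1\cap\ker y_1\cap(x_1N+y_1N)=x_1y_1N .$$
Write $N$ as the sum of a free module and a module $N'$ killed by $x_1y_1$. The displayed equality gives $x_1N'=y_1N'=0$.
\end{proof}

\subsection{Formality}
The zigzag in the following lemma is the one used in \cite{DGMS} for K\"ahler manifolds.

\begin{lem}\label{lem:formal}
Let $M\in\cP_n$ and let $A$ be a commutative $k$-algebra. Let $N\subseteq M\otimes A$ be the common kernel of $h_i$ and possibly some further $h_j$. Let $u,u'$ be a basis of $Ax_i+Ay_i$, and let $e$ be an $A$-linear combination of the $x_j,y_j$ with $j\neq i$ such that $e^2=0$ on $N$. Suppose that $u,u',e$ are homogeneous for $\deg_1$, with $u$ and $e$ of different degrees. Then the inclusion and the projection
$$(N,\,u+e)\ \longleftarrow\ (\ker u',\,u+e)\ \longrightarrow\ (H(N,u'),\,e)$$
are quasi-isomorphisms.
\end{lem}

\begin{proof}
By purity $u$ acts trivially on $H(N,u')$, so the projection is a chain map. Its kernel is $(u'N,u+e)$. Up to the sign of the differential, this is also the cokernel of the inclusion. By purity $(u'N,u)$ has a homogeneous contracting homotopy $\kappa$. Then $[u+e,\kappa]=1+[e,\kappa]$. The operator $[e,\kappa]$ has nonzero degree and is therefore nilpotent. So an automorphism of $(u'N,u+e)$ is null-homotopic, and this complex is acyclic.
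\end{proof}

Put $\omega=D_n\cdots D_2D_1\cong DS^n$. It is a tensor functor from $\cP_n$ to purely even vector spaces, and it carries the gradings $\deg_1,\dots,\deg_n$. We have $\sdim M=\dim\omega(M)$, so $M\in\cP_n$ is negligible if and only if $\omega(M)=0$.

Put $y=y_1+\dots+y_n$. Lemma \ref{lem:formal} with $(u,u',e)=(y_1,x_1,y-y_1)$ and induction on $n$ give an isomorphism of tensor functors, compatible with $\deg$,
\begin{equation}\label{eq:omega}
\omega(M)\cong H(M,y).
\end{equation}

\begin{lem}\label{lem:split}
Let $Z\in\cP_n$ satisfy $Z^*\cong Z$. Let $f$ be a morphism $Z\to X_\mu$ or $X_\mu\to Z$ such that $\omega(f)$ is bijective. Then $f$ splits, and $Z\cong X_\mu\oplus\text{negligible}$.
\end{lem}

\begin{proof}
We may regard $f^*$ as a morphism in the opposite direction. Since $\omega$ commutes with $*$, the map $\omega(f^*)$ is bijective. So $f$ and $f^*$ compose to a nonzero, hence invertible, endomorphism of $X_\mu$. The complement of $X_\mu$ in $Z$ is killed by $\omega$.
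\end{proof}

\section{Tannakian arguments}\label{sec:tann}

\subsection{The group $H_n$}
From now on we \emph{define} $H_n$ to be the group of tensor automorphisms of $\omega$ on $\cP_n$, and we put $V_\lambda=\omega(X_\lambda)$. In Section \ref{sec:full} we show that $H_n$ is the Tannaka group of $\Tbar_n$. Nothing before that section uses this fact.

The group $H_n$ is a closed subgroup of $\prod_\lambda GL(V_\lambda)$, and all maps $\omega(f)$ are equivariant. The gradings $\deg_i$ are commuting cocharacters of $H_n$. The functor $D_1$ gives a homomorphism $H_{n-1}\to H_n$, along which
\begin{equation}\label{eq:branch}
V_\lambda=V_{\lambda^1}\oplus\dots\oplus V_{\lambda^s}.
\end{equation}

\subsection{A family of automorphisms}
Let $n\geq2$ and $\gamma\in SL_2(A)$. Put $(d,d')=(x_2,y_2)\gamma$ and $N=M^{h_1,h_2}\otimes A$. Apply Lemma \ref{lem:formal} once with $(u,u',e)=(x_1,y_1,d)$ and once with $(u,u',e)=(d,d',x_1)$. This gives an isomorphism
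$$\sigma_\gamma:\ D_2D_1M\otimes A\ \cong\ H(N,x_1+d)\ \cong\ D_1D_2M\otimes A .$$
All the maps involved are $GL(n-2|n-2)$-linear and natural in $M$ and $A$, and they respect tensor products of vectors. Hence $g_\gamma=\sigma_1^{-1}\sigma_\gamma$ is a tensor automorphism of $D_2D_1$. It induces one of $\omega$. We obtain a morphism of schemes $SL_2\to H_n$ with $g_1=1$, and therefore
$$g_\gamma\in H_n^0\quad\text{for all }\gamma\in SL_2(k).$$

For $i\neq j$ let $\lambda^{ij}$ be obtained from $\lambda$ by deleting $C_i$ and $C_j$. By Theorem \ref{thm:DS}, the module $X_{\lambda^{ij}}$ occurs exactly twice in $D_2D_1X_\lambda$, once in $D_2X_{\lambda^i}$ and once in $D_2X_{\lambda^j}$.

\begin{prop}\label{prop:mix}
Choose $\gamma\in SL_2(k)$ with $d=y_2$. For all $\lambda$ and all $i\neq j$, the automorphism $g_\gamma$ interchanges these two copies of $X_{\lambda^{ij}}$.
\end{prop}

\begin{proof}
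Let $i<j$. Deleting $C_i$ raises the number $\delta$ of $C_j$ by one, and deleting $C_j$ lowers that of $C_i$ by one. So the copies of $X_{\lambda^{ij}}$ have the following bidegrees $(\deg_1,\deg_2)$:
$$\begin{array}{lll}
\text{in }D_2D_1X_\lambda:&\ \xi:\ (\delta_i,\delta_j+1),&\ \eta:\ (\delta_j,\delta_i-1),\\[2pt]
\text{in }D_1D_2X_\lambda:&\ \xi':\ (\delta_j+1,\delta_i),&\ \eta':\ (\delta_i-1,\delta_j).
\end{array}$$
The complexes defining $\sigma_1$ have differential $x_1+x_2$ and are graded by $\deg_1+\deg_2$. Hence $\sigma_1(\xi)=\xi'$ and $\sigma_1(\eta)=\eta'$. The complexes defining $\sigma_\gamma$ have differential $x_1+y_2$ and are graded by $\deg_1-\deg_2$. As $\delta_i\leq\delta_j$, this degree is negative on $\xi,\eta'$ and positive on $\eta,\xi'$. Hence $\sigma_\gamma(\xi)=\eta'$ and $\sigma_\gamma(\eta)=\xi'$.
\end{proof}

\subsection{Restriction to the connected component}
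The \emph{degree} of a character of $H_n^0$ is its weight for the cocharacter $\deg$. The degree of $\omega(B)$ is $n$.

\begin{prop}\label{prop:irr}
\begin{enumerate}
\item $V_\lambda$ is an irreducible representation of $H_n^0$.
\item Suppose $V_\mu\cong V_\lambda\otimes\chi$ for a character $\chi$ of $H_n^0$. Then $X_\mu\cong X_\lambda\otimes B^r$, where $nr$ is the degree of $\chi$.
\end{enumerate}
\end{prop}

\begin{proof}
For $n=1$ all $X_\lambda$ are powers of $B$, and both claims are clear. Let $n\geq2$. By induction the summands in \eqref{eq:branch} are irreducible and pairwise nonisomorphic under $H_{n-1}^0$. So a nonzero $H_n^0$-submodule contains some $V_{\lambda^i}$ and is a sum of such summands. By Proposition \ref{prop:mix} it meets every $V_{\lambda^j}$. This proves (1).

For (2), restrict to $H_{n-1}^0$. By induction the derivatives of $\mu$ are the translates of the derivatives of $\lambda$ by a single integer $r$, namely the degree of $\chi|_{H_{n-1}^0}$ divided by $n-1$. A diagram with at least two cups is determined by its set of derivatives. It is their union if there are several, and it is the derivative surrounded by one more cup if there is only one. Hence $X_\mu\cong X_\lambda\otimes B^r$. Comparing the top degrees of $V_\mu$ and $V_\lambda$ shows that $\chi$ has degree $nr$.
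\end{proof}

In particular $H_n^0$ has a faithful semisimple representation, so it is pro-reductive. The Lie algebra $\g_\lambda$ of $G_\lambda$ is semisimple and acts irreducibly on $V_\lambda$. This proves Theorem \ref{thm:main}(1).

\subsection{A priori bounds}
In type (SD) the pairing $X_\lambda\otimes X_\lambda\to B^r$ induces a nondegenerate form on $V_\lambda$, which $H_n$ preserves up to a scalar. Let $\fc_\lambda$ be the Lie algebra of its isometry group. In type (NSD) put $\fc_\lambda=\mathfrak{sl}(V_\lambda)$. In both cases $\g_\lambda\subseteq\fc_\lambda$.

We use the following theorem of Kostant \cite[Theorem 1.2]{Katz}. \emph{A semisimple subalgebra of $\mathfrak{gl}(E)$ that acts irreducibly on $E$, and contains $\diag(1,-1,0,\dots,0)$ with respect to some basis, is $\mathfrak{sl}(E)$, $\mathfrak{so}(E)$ or $\mathfrak{sp}(E)$.}

\begin{lem}\label{lem:kostant}
If $\g_\lambda$ contains an element $\diag(1,-1,0,\dots,0)$, then $\g_\lambda=\fc_\lambda$.
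\end{lem}

\begin{proof}
In type (SD) this follows from Kostant's theorem, since an invariant form is unique up to a scalar. If $\g_\lambda$ preserves any nondegenerate form, then $V_\lambda^\vee\cong V_\lambda\otimes\chi$ for a character $\chi$ of $H_n^0$. By Proposition \ref{prop:irr}(2) the weight $\lambda$ is then of type (SD). So in type (NSD) only $\mathfrak{sl}(V_\lambda)$ remains.
\end{proof}

\section{The $S^m$-case and its exterior powers}\label{sec:ext}

Fix $c\geq1$ and put $d=\min(n,c)$. For $1\leq b\leq d$ let
$$Y_b=X_{[c^b,\,b^{n-b}]}=B^b\otimes X_{[(c-b)^b,\,0^{n-b}]} .$$
After a Berezin twist, Theorem \ref{thm:ext} says that $\Lambda^bY_1\cong Y_b\oplus\text{negligible}$.

\subsection{The $S^m$-case}

\begin{lem}\label{lem:Sm}
The space $\omega(Y_1)$ is a sum of $d$ lines of degrees $c+n-1-2j$, $0\leq j<d$. The group $G_n$ acts on it through the full group $SL(d)$.
\end{lem}

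\begin{proof}
The first derivative of $[c,1^{n-1}]$ is $[c,1^{n-2}]$, with $\delta_1=1$. For $n\geq2$ there is a second derivative if and only if $c\geq n$. It is the zero weight, with $\delta_2=c-n+1$. The first claim follows by induction on $n$.

For $d\leq2$ the second claim follows from irreducibility. For $d\geq3$ the diagram is not symmetric. By induction $G_{n-1}$ acts as the special linear group of a subspace of dimension at least $2$, and trivially on a complement. So Lemma \ref{lem:kostant} applies.
\end{proof}

\subsection{Super Grassmannians}
Let $S\subseteq V$ be spanned by $v_1,\dots,v_b$ and $w_1,\dots,w_b$. Let $P$ be its stabilizer and $B_S$ the even Berezin character of $GL(S)$, viewed as a character of $P$. It defines a line bundle $\cL_b$ with fibre $B_S^c$ on the Grassmannian $Gr(b|b,V)=GL(n|n)/P$. Put
$$E_b=R\Gamma(Gr(b|b,V),\cL_b)=R\operatorname{Ind}_P^{GL(n|n)}(B_S^c),$$
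an object of the bounded derived category of rational representations. Let $E_1^S$ and $Y_1^S$ be the analogues of $E_1$ and $Y_1$ for $GL(S)$. Restriction to $Gr(1|1,S)\subseteq Gr(1|1,V)$ is a morphism $\rho:E_1\to E_1^S$ in the derived category of $P$.

The group $P$ contains the cocharacter $\deg$, and its Lie superalgebra contains $y$. For a bounded complex $E$ of $P$-modules let $H_y(E)$ be the cohomology of the total complex formed from $y$ and the differential of $E$. We grade it by $\deg$ minus the cohomological degree. This defines a tensor functor on the derived category, which extends $\omega$ by \eqref{eq:omega}. The shift $E\langle j\rangle=\Pi^jE[j]$ raises the degrees of $H_y(E)$ by $j$.

The next two lemmas are proved in Appendix \ref{app:grass}.

\begin{lem}\label{lem:summand}
$Y_b\langle-b(n-b)\rangle$ is a direct summand of $E_b$.
\end{lem}

\begin{lem}\label{lem:hodge}
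The space $H_y(E_b)$ is the sum of the spaces $H^p(Gr(b,n),\Omega^p)$, placed in the degrees $bc-2p$. The map $H_y(\rho)$ is bijective in the degrees $c-2p$ for $0\leq p<b$.
\end{lem}

\subsection{Proof of Theorem \ref{thm:ext}}
It suffices to construct a morphism $f:Y_1^{\otimes b}\to Y_b$ such that $\omega(f)$ is nonzero on $\Lambda^b\omega(Y_1)$. Indeed, $\Lambda^b\omega(Y_1)$ and $\omega(Y_b)$ are irreducible under $H_n$ by Lemma \ref{lem:Sm} and Proposition \ref{prop:irr}. So $\omega(f)$ maps the first space bijectively to the second, and Lemma \ref{lem:split} applies to $Z=\Lambda^bY_1$. We use induction on $n$. The case $b=1$ is trivial.

\medskip\noindent
\emph{The case $1<b<n$.} Since $c\geq b$, the space $\omega(Y_1^S)$ has dimension $b$. The induction hypothesis for $GL(S)$ gives a morphism $(Y_1^S)^{\otimes b}\to B_S^c$ that is nonzero on $\Lambda^b\omega(Y_1^S)$. Using Lemma \ref{lem:summand} for $V$ and for $S$, form the composite
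\begin{equation}\label{eq:res}
Y_1\langle-(n-1)\rangle\longrightarrow E_1\xrightarrow{\ \rho\ }E_1^S\longrightarrow Y_1^S\langle-(b-1)\rangle .
\end{equation}
By Lemmas \ref{lem:Sm} and \ref{lem:hodge}, the functor $H_y$ of each of these four objects is a line in each of the degrees $c,c-2,\dots,c-2(b-1)$. The two outer arrows are split, so all three arrows are bijective in these degrees.

Take the $b$-th tensor power of \eqref{eq:res} and compose it with the morphism to $B_S^c$. Since $b(n-1)-b(b-1)=b(n-b)$, this gives a morphism
$$\phi:\ Y_1^{\otimes b}\longrightarrow B_S^c\langle b(n-b)\rangle$$
in the derived category of $P$. Let $w\in\Lambda^b\omega(Y_1)$ be the wedge product of generators of the $b$ lines of highest degree. By construction $H_y(\phi)(w)\neq0$, and $w$ has degree $bc+b(n-b)$.

By Frobenius reciprocity $\phi$ factors through a $GL(n|n)$-morphism
$$\tilde\phi:\ Y_1^{\otimes b}\longrightarrow E_b\langle b(n-b)\rangle,$$
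and so $H_y(\tilde\phi)(w)\neq0$. Let $f$ be $\tilde\phi$ followed by the projection onto the summand $Y_b$. This is a morphism of modules.

By Lemma \ref{lem:hodge}, $H_y(E_b\langle b(n-b)\rangle)$ is one dimensional in degree $bc+b(n-b)$. For every $\mu$ the space $V_\mu$ is nonzero in degree $\sum_i\mu_i$, as one sees by taking first derivatives repeatedly. So $\omega(Y_b)$ is nonzero in degree $bc+b(n-b)$, and the projection is injective in this degree. Thus $\omega(f)(w)\neq0$.

\medskip\noindent
\emph{The case $b=n$.} Here $c\geq n$ and $Y_n=B^c$. The reflection $z\mapsto c+1-z$ carries the diagram of $Y_1$ to that of $Y_{n-1}$, so $Y_{n-1}\cong Y_1^\vee\otimes B^c$. The previous case therefore gives a morphism
$$f:\ Y_1^{\otimes n}\to Y_1\otimes\Lambda^{n-1}Y_1\to Y_1\otimes Y_{n-1}\to B^c$$
with $\omega(f)\neq0$. By Lemma \ref{lem:Sm}, $\omega(f)$ is an $SL(n)$-invariant linear form on $(k^n)^{\otimes n}$. Hence it is a nonzero multiple of the determinant. \qed

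\medskip
Together with Lemma \ref{lem:Sm} this proves Theorem \ref{thm:main}(3). It also shows that every $X_\mu$ is a direct summand of a tensor product of the $X_\lambda$ with $\lambda\in\cY_n$, their duals, and powers of $B$. Hence
\begin{equation}\label{eq:embed}
H_n\ \hookrightarrow\ \Gm\times\prod_{\lambda\in\cY_n}GL(V_\lambda),
\end{equation}
where the first coordinate is the action on $\omega(B)$.

\section{Tannakian induction: proof of the structure theorem}\label{sec:ind}

\subsection{A lemma on selfdual representations}

\begin{lem}\label{lem:WW}
Let $E$ carry a nondegenerate symmetric or alternating form, with isometry algebra $\fc$. Let $\g\subseteq\fc$ be semisimple and irreducible on $E$. Suppose that $\g$ contains $\fa\cong\mathfrak{sl}(W)$ with $\dim W\geq5$, and that $E=W\oplus W'\oplus U$ as an $\fa$-module, with $W'\cong W^\vee$ and $U$ trivial. Then $\g$ contains an element $\diag(1,-1,0,\dots,0)$.
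\end{lem}

\begin{proof}
The spaces $W$ and $W'$ are isotropic and orthogonal to $U$. Identify $\fc$ with the exterior, respectively symmetric, square $E\cdot E$. Then
$$\fc=\fa\ \oplus\ W\cdot W\ \oplus\ W'\cdot W'\ \oplus\ W\cdot U\ \oplus\ W'\cdot U\ \oplus\ \fc^{\fa},$$
where $\fc^\fa$ is the centralizer of $\fa$. Since $\dim W\geq5$, this is the isotypic decomposition under $\fa$. So $\g$ meets the fourth and fifth summands in $W\cdot U_1$ and $W'\cdot U_2$ for subspaces $U_1,U_2\subseteq U$. As $\g$ is a selfdual $\fa$-module, it contains both of $W\cdot W$ and $W'\cdot W'$ or neither.

Suppose it contains neither. For $p,q\in W'$ and $u,u'\in U_2$ we have $[p\cdot u,q\cdot u']=\pm\langle u,u'\rangle\,p\cdot q$. So $U_2$ is isotropic. Now $W\cdot U_1$ kills $W$ and maps $U$ into $W$, while $W'\cdot U_2$ maps $W$ into $U_2$ and kills $U_2$. The algebras $\fa$ and $\g\cap\fc^\fa$ preserve $W$ and $U_2$. Hence $W\oplus U_2$ is a proper submodule, a contradiction.

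So $\g$ contains both summands. They generate the isometry algebra of $W\oplus W'$, which contains the required element.
\end{proof}

\subsection{The groups $G_\lambda$}
We prove parts (2) and (4) of Theorem \ref{thm:main} together, by induction on $n$. For $n=1$ there is nothing to prove. The sign of the form is computed in Lemma \ref{lem:sign}, so for (2) we have to show $\g_\lambda=\fc_\lambda$. By Lemma \ref{lem:Sm} we may assume $t(\lambda)\geq3$.

If some sector has $r_i\geq2$, fix such an $i$. Then $t(\lambda^i)=t(\lambda)\geq3$. Otherwise take $i=2$. Then $t(\lambda^i)\geq3$ unless $n=3$, in which case every derivative is a Berezin twist of some $S^m$. In all cases the induction hypothesis and Theorem \ref{thm:main}(3) provide a simple factor $\fa$ of the Lie algebra of $G_{n-1}$ with two properties. It acts on $V_{\lambda^i}$ as $\fc_{\lambda^i}$, and it acts trivially on $V_{\lambda^j}$ unless $\lambda^j$ is equivalent to $\lambda^i$.

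Suppose that no other derivative is equivalent to $\lambda^i$. Then the image of $\fa$ in $\g_\lambda$ contains an element $\diag(1,-1,0,\dots,0)$, and Lemma \ref{lem:kostant} applies.

Suppose that $\lambda^j$ is equivalent to $\lambda^i$ for some $j\neq i$. By Lemma \ref{lem:equiv}, $\lambda$ is symmetric and $j=s+1-i$. So $j$ is unique, and $\lambda^j$ is the mirror image of $\lambda^i$. If $\lambda^i$ were symmetric, then $\lambda^j$ would be a translate of it. By the same lemma all sectors would have one cup and $i\in\{1,s\}$, contrary to the choice of $i$.

Hence $\lambda^i$ is of type (NSD). All weights of $GL(2|2)$ are of type (SD), so $n\geq4$ and $t(\lambda^i)\geq3$. By Lemma \ref{lem:dim} the space $W=V_{\lambda^i}$ has dimension at least $6$. The algebra $\fa=\mathfrak{sl}(W)$ acts on $V_{\lambda^j}$ by the dual representation. Lemmas \ref{lem:WW} and \ref{lem:kostant} now give $\g_\lambda=\fc_\lambda$.

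\subsection{The group $G_n$}
As in \cite{HW} we use Goursat's lemma. Let $F\subseteq\cY_n$ be finite. The image of the Lie algebra of $G_n$ in $\prod_{\lambda\in F}\fc_\lambda$ is semisimple and maps onto every factor. By Lemma \ref{lem:dim} each factor is one of
$$\mathfrak{sl}(m)\ \ (m\geq2),\qquad\mathfrak{sp}(m)\ \ (m\geq6),\qquad\mathfrak{so}(m)\ \ (m\geq12).$$
These algebras are simple and pairwise nonisomorphic. Their automorphisms preserve the standard representation up to duality.

Suppose the image is not the whole product. Then the projections to $\fc_\lambda$ and $\fc_\mu$ have the same kernel for some $\lambda\neq\mu$ in $F$. Hence $V_\mu$ is isomorphic to $V_\lambda$ or $V_\lambda^\vee$ as a representation of $G_n$. As representations of $H_n^0$ they then differ by a character. By Proposition \ref{prop:irr}(2) the weights $\lambda$ and $\mu$ are equivalent, a contradiction.

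So $G_n$ maps onto $\prod_{\lambda\in F}G_\lambda$ for every finite $F$. The map to the full product is injective by \eqref{eq:embed}. This proves (4) and completes the induction. \qed

\section{The full Tannaka groups}\label{sec:full}

\subsection{Proof of Theorem \ref{thm:negl}}
Extend $\omega$ to $\T_n^+$ as $DS^n$. By Theorem \ref{thm:DS}, every object of $\T_n^+$ is the sum of an object of $\cP_n$ and an object killed by $\omega$. If $\omega(f)=0$, then $f$ is negligible, because $\omega$ preserves traces.

Conversely let $\omega(f)\neq0$. Negligible morphisms form a tensor ideal. By rigidity and the remark before \eqref{eq:embed}, we may therefore assume $f:\one\to M$, where $M$ is a tensor product of modules $X_\lambda$ and $X_\lambda^\vee$ with $\lambda\in\cY_n$ and a power of $B$. Then $\omega(f)$ is a nonzero $G_n$-invariant vector of $\omega(M)$. Since $G_n$ is pro-reductive, some invariant linear form does not vanish on it.

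By Theorem \ref{thm:main} and the first fundamental theorem for $SL$, $SO$ and $Sp$, the invariant linear forms are spanned by products of contractions, values of the pairings, and determinants. Each such product is $\omega(\psi)$ for a morphism $\psi:M\to Z$. Here $Z$ is a tensor product of a power of $B$ and of objects
$$\det(X)=\Lambda^{\sdim X}(X),\qquad X=X_\lambda\ \text{or}\ X_\lambda^\vee .$$
We have $Z^*\cong Z$ and $\dim\omega(Z)=1$. Choose $\psi$ with $\omega(\psi f)\neq0$. By Lemma \ref{lem:split} the morphism $\psi f$ has a left inverse. Hence so does $f$, and $f$ is not negligible.

The assertion on $DS$ follows from $DS^n=DS^{n-1}\circ DS$. The category $\Tbar_n$ is semisimple abelian \cite{AK}, and $\omega$ induces a faithful tensor functor on it. So $\omega$ is a fibre functor. \qed

\medskip
In particular the group $H_n$ of Section \ref{sec:tann} is the Tannaka group of $\Tbar_n$.

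\subsection{Proof of Theorem \ref{thm:full}}
The cocharacter $\deg_n$ has weight $1$ on $\omega(B)$. Let $\ell(\lambda)$ be its weight on $\det(V_\lambda)$. In type (SD) let $B^{r(\lambda)}$ be the target of the pairing of $X_\lambda$. Define $\Gamma_n$ as the group of all $(z,(g_\lambda))$ in the right hand side of \eqref{eq:embed} such that
\begin{itemize}
\item[(a)] $g_\lambda$ is a similitude with factor $z^{r(\lambda)}$ for all $\lambda$ of type (SD), and
\item[(b)] $\det g_\lambda=z^{\ell(\lambda)}$ for all $\lambda$.
\end{itemize}
By Theorem \ref{thm:main}, the elements of $\Gamma_n$ with $z=1$ form the group $G_n$. The cocharacter $\deg_n$ takes values in $\Gamma_n$. Hence $\Gamma_n=G_n\rtimes\Gm\subseteq H_n$.

All elements of $H_n$ satisfy (a), so $\Gamma_n$ is the common kernel of the characters $I_\lambda=z^{-\ell(\lambda)}\det g_\lambda$. The characters $z$ and $I_\lambda$ embed $H_n/G_n$ into a product of copies of $\Gm$. So this quotient is abelian, and they generate its character group, which is the Picard group of $\Tbar_n$. The product is direct because $\deg_n$ has weight $1$ on $z$ and weight $0$ on each $I_\lambda$.

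Finally, $\det V_\lambda$ is a power of $B$ for $\lambda=S^m$ by Theorem \ref{thm:ext}. By (a) the same holds for $\det V_\lambda$ in the symplectic case and for $(\det V_\lambda)^2$ in the orthogonal case. In each case the exponent is determined by $\deg_n$. \qed

\begin{remark}\label{rem:det}
Thus $H_n=\Gamma_n$ if and only if every $\det(X_\lambda)$ is a power of $B$ up to negligible summands. This is the statement of \cite[Theorem 14.3]{HW}. Its proof there uses that $\det$ is multiplicative, up to negligible summands, in short exact sequences of modules with even Dirac cohomology. We could not justify this step. It would force every extension $0\to\one\to M\to N\to0$ in which $N$ has vanishing cohomology to split, since $\det M=M$ and $\det N=\one$. We expect $H_n=\Gamma_n$ to be true, but do not prove it here.
\end{remark}

\section{Fusion rules and low rank cases}\label{sec:low}

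\begin{cor}\label{cor:fusion}
The indecomposable summands of $X_\lambda\otimes X_\mu$ of nonzero superdimension correspond to the irreducible summands of $V_\lambda\otimes V_\mu$ under $G_n$. There is exactly one, except in the following cases.
\begin{enumerate}
\item $t(\lambda)\geq3$ and $\mu$ is equivalent to $\lambda$. There are two summands in type (NSD) and three in type (SD).
\item $\lambda$ and $\mu$ are Berezin twists of $[a^b,0^{n-b}]$ and $[a'^{\,b'},0^{n-b'}]$, with $a,a'\geq1$, $1\leq b,b'<n$ and $a+b=a'+b'$. The summands correspond to those of $\Lambda^b(k^d)\otimes\Lambda^{b'}(k^d)$, where $d=\min(n,a+b)$.
\end{enumerate}
\end{cor}

\begin{proof}
Theorem \ref{thm:main} gives the stated decomposition under $G_n$. Each irreducible summand is stable under the general linear or similitude groups that contain the image of $H_n$. For orthogonal groups we use here that $\dim V_\lambda\geq12$.
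\end{proof}

\begin{example}
For $n\leq3$ the groups $G_n$ agree with those of \cite{HW}. For $n=4$ the weight $[3,2,1,0]$ has $e(\lambda)=2$, so $G_\lambda=SO(24)$. The module $X_{[3,0,0,0]}\otimes X_{[2,2,0,0]}$ corresponds to $k^4\otimes\Lambda^2(k^4)$. It has two non-negligible summands, of superdimensions $20$ and $4$, whereas \cite{HW} predicts one.

For $n=6$ the selfdual weight $[3,3,3,0,0,0]$ has $G_\lambda=SL(6)/\mu_3$, acting on $\Lambda^3(k^6)$. This is neither of the groups $Sp(20)$ and $SL(10)$ allowed by \cite{HW}.
\end{example}

\appendix

\section{Equivalences and derivatives}

The following lemma is contained in \cite[Appendix A]{HW}. We give a short proof.

\begin{lem}\label{lem:equiv}
Suppose that an isometry $\varphi$ of $\Z$ carries $\lambda^i$ to $\lambda^j$, where $i\neq j$. Then $\lambda$ is symmetric and $j=s+1-i$. If $\varphi$ is a translation, then all sectors have one cup and $\{i,j\}=\{1,s\}$.
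\end{lem}

\begin{proof}
In the free abelian group on all cups we have $\varphi\lambda-\lambda=\varphi C_i-C_j$.

Let $\varphi$ be a reflection. Apply $\varphi$ to this equation and add the result to it. This gives $C_i+\varphi C_i=C_j+\varphi C_j$. As $C_i\neq C_j$, we get $C_j=\varphi C_i$, and then $\varphi\lambda=\lambda$.

Let $\varphi$ be a translation. It is not the identity. Each maximal string $C,\varphi C,\dots,\varphi^lC$ of cups in $\lambda$ contributes $\varphi^{l+1}C-C$ to $\varphi\lambda-\lambda$, and different strings do not cancel. So $\lambda$ is a single string, running from $C_j$ to $C_i$. Its cups are equidistant and all have the same width, so all of them are innermost.
\end{proof}

\section{Pairings}

The sign of the pairing was first computed, in a different form, in \cite[Theorem 1.3]{HW}.

\begin{lem}\label{lem:sign}
Let $\lambda$ be of type (SD). The form on $V_\lambda$ is symmetric if $e(\lambda)$ is even and alternating if $e(\lambda)$ is odd.
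\end{lem}

\begin{proof}
We use induction on $n$, starting from the trivial case $n=0$. If $s=1$, then $D_1X_\lambda=X_{\lambda^1}$ has the same sign, and $e(\lambda^1)=e(\lambda)$.

Let $s\geq2$. The diagram $\mu=\lambda^{1s}$ is symmetric about the same axis, and $e(\mu)=e(\lambda)-1$. The $X_\mu$-isotypic part of $D_2D_1X_\lambda$ is $X_\mu\otimes U$ with $\dim U=2$. The induced pairing is nondegenerate on this part. It is the product of the pairing of $X_\mu$ and a form $\beta$ on $U$.

The automorphisms $g_\gamma$ and the cocharacters $\deg_1,\deg_2$ generate a connected group of similitudes of $\beta$. By Proposition \ref{prop:mix} and its proof, the cocharacters have two distinct weights on $U$, and one $g_\gamma$ interchanges the two weight lines. So the group acts irreducibly and contains $SL(U)$. Hence $\beta$ is alternating, and the signs of $\lambda$ and $\mu$ are opposite.
\end{proof}

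\begin{lem}\label{lem:dim}
We have $\dim V_\lambda\geq t(\lambda)!$. If $\lambda$ is of type (SD) and $t(\lambda)\geq3$, then either $\dim V_\lambda\geq12$, or $\dim V_\lambda=6$ and the form is alternating.
\end{lem}

\begin{proof}
By \eqref{eq:branch}, $\dim V_\lambda$ counts the orders in which the cups can be deleted from the outside inwards. The innermost cups can be deleted last, in any order. This gives the first claim, and reduces the second to $t(\lambda)=3$.

Deleting the outer cup of a diagram with one sector changes neither the dimension nor the sign. So let $s\geq2$. A symmetric diagram with two sectors has an even number of innermost cups, so $s=3$. Then $\dim V_\lambda\geq n!/(r_1!\,r_2!\,r_3!)\geq n(n-1)$. For $n\geq4$ this is at least $12$. For $n=3$ we have $\dim V_\lambda=6$ and $e(\lambda)=1$.
\end{proof}

\section{Line bundles on super Grassmannians}\label{app:grass}

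We use the standard method of filtering by odd functions and applying classical cohomology computations, as in \cite{GS,SS}. For a related calculation of Duflo--Serganova cohomology see \cite{Sh}.

The variety underlying $Gr(b|b,V)$ is $Gr(b,V_{\bar0})\times Gr(b,V_{\bar1})$. Let $\cS_0,\cS_1$ and $\cQ_0,\cQ_1$ be its tautological sub- and quotient bundles. Let $\mathcal J$ be the ideal generated by the odd functions. The $\mathcal J$-adic filtration of $\cL_b$ is equivariant for $GL(n)\times GL(n)$. Its graded pieces are sums of the bundles
\begin{equation}\label{eq:gr}
(\det\cS_0)^c\otimes(\det\cS_1)^{-c}\otimes\Lambda^l(\cS_0\otimes\cQ_1^\vee)\otimes\Lambda^p(\cS_1\otimes\cQ_0^\vee).
\end{equation}
The bundle \eqref{eq:gr} lies in step $l+p$, has parity $l+p$, and has degree $bc+l-p$.

\subsection{Proof of Lemma \ref{lem:summand}}
By the Cauchy formula, \eqref{eq:gr} is a sum of irreducible homogeneous bundles. They are indexed by pairs of partitions $\alpha,\beta$ with at most $b$ parts of size at most $n-b$, where $|\alpha|=l$ and $|\beta|=p$.

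\medskip\noindent
\emph{Claim.} If the bundle of $(\alpha,\beta)$ has nonzero cohomology with a maximal atypical highest weight, then this cohomology lies in degree $|\alpha|+|\beta|$.

\medskip
Put $J=\{0,\dots,n-1\}$ and $\bar z=n-1-z$. Define two subsets of $J$ of size $b$ by
$$A=\{\alpha_i+b-i\},\qquad A'=\{\,\overline{\beta_i+b-i}\,\}.$$
We apply Bott's theorem \cite[Corollary 4.1.9]{Wey}, after adding $(n-1,\dots,0)$ to the weights. On the first Grassmannian the resulting sequence consists of $J\setminus\overline{A'}$ followed by $c+A$, each in decreasing order. On the second, after applying $z\mapsto\bar z$, it consists of $J\setminus\overline A$ followed by $c+A'$, each in increasing order. The hypothesis of the claim means that
$$(J\setminus\overline{A'})\sqcup(c+A)=(J\setminus\overline A)\sqcup(c+A')=:\Xi ,$$
both unions being disjoint.

Let $J_0=\{z\in J: z\leq n-1-c\}$. Disjointness says that the involution $z\mapsto n-1-c-z$ of $J_0$ interchanges $A\cap J_0$ and $A'\cap J_0$. It follows that $c+J_0\subseteq\Xi$. Comparing the elements $\geq n$ of $\Xi$ shows that $A$ and $A'$ agree outside $J_0$.

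Let $\nu(z)$ be the number of elements of $\Xi$ that are smaller than $c+z$. The cohomological degrees on the two Grassmannians are the numbers of inversions, namely
$$\sum_{z\in A}\nu(z)-\binom b2\qquad\text{and}\qquad b(n-b)-\sum_{z\in A'}\nu(z)+\binom b2 .$$
Since $c+J_0\subseteq\Xi$, the function $\nu(z)-z$ is constant on $J_0$. So the sum of the two degrees is
$$b(n-b)+\sum_{z\in A}z-\sum_{z\in A'}z=|\alpha|+|\beta| .$$
This proves the claim.

\medskip
By the claim, every maximal atypical composition factor of $H^j(E_b)$ has a highest weight vector of parity $j$. So it has the form $\Pi^jX_\mu$. By \eqref{eq:parity} the maximal atypical part of $H^j(E_b)$ is semisimple. The obstructions to splitting the maximal atypical part of $E_b$ into its cohomology lie in sums of groups $\Ext^{j-i+1}(\Pi^jX_\mu,\Pi^iX_{\mu'})$, and these vanish by \eqref{eq:parity} too. Hence this part is a direct sum of objects $X_\mu\langle-j\rangle$.

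The pair $\alpha=((n-b)^b)$, $\beta=\emptyset$ is the only one for which $\deg$ is maximal. It has $A=A'=\{n-b,\dots,n-1\}$. As $c\geq b$, the unions above are disjoint, and they give the highest weight $[c^b,b^{n-b}]$ in cohomological degree $b(n-b)$. This term cannot cancel against another one, and it is killed by the odd elements of degree $1$. So $Y_b\langle-b(n-b)\rangle$ occurs in $E_b$. \qed

\subsection{Proof of Lemma \ref{lem:hodge}}
The cocharacter $\deg$ acts trivially on the underlying variety. So $(\cL_b,y)$ is a complex of sheaves, and $H_y(E_b)$ is its hypercohomology.

The operator $y$ lowers the $\mathcal J$-adic filtration by at most one. On the associated graded sheaf it is contraction with the section of $\Hom(\cS_0,\cQ_1)$ defined by $y:V_{\bar0}\to V_{\bar1}$. In each degree we index the $\mathcal J$-adic filtration by the number $p$ of \eqref{eq:gr}. The resulting filtration is preserved by $y$. Its $p$-th graded piece is the Koszul complex of this section, tensored with
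$$(\det\cS_0)^c\otimes(\det\cS_1)^{-c}\otimes\Lambda^p(\cS_1\otimes\cQ_0^\vee).$$

The section vanishes transversally along $Z=\{S_1=yS_0\}\cong Gr(b,n)$. On $Z$ the map $y$ identifies the displayed bundle with $\Omega_Z^p$. We obtain a spectral sequence converging to $H_y(E_b)$, whose first page consists of the spaces $H^q(Z,\Omega^p)$ in the degrees $bc-p-q$. These vanish for $p\neq q$. The differentials have degree $-1$, so they are zero. This proves the first assertion.

The construction is compatible with restriction from $Gr(1|1,V)$ to $Gr(1|1,S)$. Hence in degree $c-2p$ the map $H_y(\rho)$ is the restriction $H^p(\mathbb P^{n-1},\Omega^p)\to H^p(\mathbb P^{b-1},\Omega^p)$, which is bijective for $p<b$. \qed

\begin{thebibliography}{DGMS}

\bibitem[AK]{AK} Y. Andr\'e, B. Kahn, \emph{Nilpotence, radicaux et structures mono\"idales}, Rend. Sem. Mat. Univ. Padova 108 (2002), 107--291; erratum, ibid. 113 (2005).

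\bibitem[Br]{Br} J. Brundan, \emph{Kazhdan--Lusztig polynomials and character formulae for the Lie superalgebra $\mathfrak{gl}(m|n)$}, J. Amer. Math. Soc. 16 (2003), 185--231.

\bibitem[DGMS]{DGMS} P. Deligne, P. Griffiths, J. Morgan, D. Sullivan, \emph{Real homotopy theory of K\"ahler manifolds}, Invent. Math. 29 (1975), 245--274.

\bibitem[ESS]{ESS} I. Entova-Aizenbud, V. Serganova, A. Sherman, \emph{It takes two spectral sequences}, preprint, 2023.

\bibitem[GS]{GS} C. Gruson, V. Serganova, \emph{Cohomology of generalized supergrassmannians and character formulae for basic classical Lie superalgebras}, Proc. London Math. Soc. 101 (2010), 852--892.

\bibitem[HW21]{HWDS} Th. Heidersdorf, R. Weissauer, \emph{Cohomological tensor functors on representations of the general linear supergroup}, Mem. Amer. Math. Soc. 270 (2021); arXiv:1406.0321.

\bibitem[HW23]{HW} Th. Heidersdorf, R. Weissauer, \emph{On classical tensor categories attached to the irreducible representations of the general linear supergroups $GL(n|n)$}, Selecta Math. (N.S.) 29 (2023), Paper No. 34; arXiv:1805.00384.

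\bibitem[HW25]{HW2} Th. Heidersdorf, R. Weissauer, \emph{Semisimplifications and representations of the general linear supergroup}, arXiv:2501.05298.

\bibitem[Ka]{Katz} N. M. Katz, \emph{Exponential sums and differential equations}, Ann. of Math. Studies 124, Princeton University Press, 1990.

\bibitem[SS]{SS} S. V Sam, A. Snowden, \emph{Cohomology of flag supervarieties and resolutions of determinantal ideals}, arXiv:2108.00504.

\bibitem[Sh]{Sh} A. Sherman, \emph{On symmetries of the Duflo--Serganova functor}, arXiv:2201.12808.

\bibitem[We]{Wey} J. Weyman, \emph{Cohomology of vector bundles and syzygies}, Cambridge Tracts in Math. 149, Cambridge University Press, 2003.

\end{thebibliography}

\end{document}
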